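\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{definition}[statement]{Definition}

\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\mathfrak R}{\rm e}\,}
\renewcommand\Im{{\mathfrak I}{\rm m}\,}

\title{\bf A short proof of the estimates for the approximation numbers of lens maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{The approximation numbers of the composition operator induced on $H^2$ by a lens map lie between
$a' \e^{- b' \sqrt n}$ and $a\, \e^{- b \sqrt n}$. We give a short, self-contained proof of this theorem of Lef\`evre, Li, Queff\'elec and
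Rodr{\'\i}guez-Piazza, with explicit constants. The upper bound comes from the semi-group property and the arithmetic-geometric mean inequality, and the lower
bound from Parseval's formula. No Blaschke product, Carleson measure or interpolation sequence is used.}
\bigskip


\section{Introduction}

Let $H^2$ be the Hardy space of the open unit disk $\D$, with norm $\| \cdot \|$. An analytic map $\varphi \colon \D \to \D$ induces on $H^2$ the bounded
\emph{composition operator} $C_\varphi f = f \circ \varphi$. If $\varphi (0) = 0$, then $\| C_\varphi \| \leq 1$, by Littlewood's subordination principle
(\cite{Shapiro}, Chapter~1). \par
\smallskip

Lens maps are among the few symbols for which the decay of the approximation numbers of $C_\varphi$ is known from both sides. By a theorem of
P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza (\cite{LENS}, Theorem~2.1), the logarithm of the $n$-th one is of order $- \sqrt n$.
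The proofs that we know of use Blaschke products and Carleson measures for one inequality, and interpolation sequences for the other. Our purpose is to show that
none of these tools is needed. In Section~\ref{one variable}, we prove both inequalities, for every value of the parameter. Apart from basic properties of $H^2$,
the only result quoted in the proof is the Schmidt decomposition of a compact operator. In Section~\ref{several variables}, we observe that the argument for the
upper bound also gives the optimal exponent on the polydisk. \par
\smallskip

Let us fix the notation. The involution $T (z) = (1 - z)/(1 + z)$ maps $\D$ conformally onto the right half-plane. Powers and logarithms are taken with their
principal values.

\begin{definition}
For $0 < \theta < 1$, the \emph{lens map} $\varphi_\theta \colon \D \to \D$ is:
\begin{equation} \label{lens}
\varphi_\theta (z) = \frac{(1 + z)^\theta - (1 - z)^\theta}{(1 + z)^\theta + (1 - z)^\theta} = \frac{1 - T (z)^\theta}{1 + T (z)^\theta} \, \cdot
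\end{equation}
\end{definition}

Thus $\varphi_\theta (0) = 0$ and $T \circ \varphi_\theta = T^\theta$. The function $L = \log T$ is injective on $\D$ and satisfies:
\begin{equation} \label{strip}
| \Im L | < \pi / 2 \qquad \text{and} \qquad L \circ \varphi_\theta = \theta L .
\end{equation}
The second relation gives the semi-group property:
\begin{equation} \label{semi}
\varphi_\theta \circ \varphi_{\theta'} = \varphi_{\theta \theta'} .
\end{equation}


\section{Two-sided estimate for lens maps} \label{one variable}

The \emph{approximation numbers} of an operator $A$ on a Hilbert space form the non-increasing sequence
\begin{displaymath}
a_n (A) = \inf \{ \| A - R \| \, ; \ {\rm rank}\, R < n \} , \qquad n = 1, 2, \ldots
\end{displaymath}
If $A$ is compact, they are its singular values: by the Schmidt decomposition (\cite{GK}, Chapter~II), whenever $a_n (A) > 0$, there are orthonormal vectors
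$x_1, \ldots, x_n$ whose images are pairwise orthogonal, with $\| A x_j \| = a_j (A)$. The Schatten class $S_p$ consists of the operators with
$(a_n (A))_n \in \ell^p$. We write $\| A \|_2 = \big( \sum_j \| A e_j \|^2 \big)^{1/2}$, where $(e_j)$ is any orthonormal basis, for the Hilbert-Schmidt norm. \par
\smallskip

Here is Theorem~2.1 of \cite{LENS}, with the constants given by our proof.

\begin{theorem} \label{main}
For every $0 < \theta < 1$ and every $n \geq 1$:
\begin{equation} \label{estimate}
\exp \Big( - \frac{2}{\theta} \, \sqrt n \Big) \leq a_n (C_{\varphi_\theta}) \leq \exp \Big( 1 - \frac{1 - \theta}{\e} \, \sqrt n \Big) .
\end{equation}
Consequently, $C_{\varphi_\theta} \in S_p$ for every $p > 0$.
\end{theorem}

The last assertion goes back to J.~H.~Shapiro and P.~D.~Taylor \cite{SHTA}. The lower bound is due to Li, Queff\'elec and Rodr{\'\i}guez-Piazza
(\cite{LQR}, Proposition~6.3), who used reproducing kernels and a quantitative form of Carleson's interpolation theorem. The upper bound was obtained in
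\cite{LENS}, following O.~G.~Parfenov \cite{Parf}, from a suitable Blaschke product and Carleson's embedding theorem. These methods were developed further in
\cite{LQR2} and by H.~Queff\'elec and K.~Seip \cite{QS}. They apply to many other symbols, such as maps into an inscribed polygon, and \cite{QS} gives finer
constants for symbols with a corner. Our concern here is simplicity. \par
\smallskip

Each half of our proof starts from an earlier idea. For the upper bound, it is the idea of \cite{LENS} of writing $C_{\varphi_\theta}$ as a $k$-th power and
estimating the Hilbert-Schmidt norm of the root. In \cite{LENS}, this is combined with the inequality $a_{kn} (A^k) \leq [a_n (A)]^k$ and only gives $n^{1/3}$ in
place of $\sqrt n$. The loss is entirely due to the index $kn$, and it disappears if one follows $n$-dimensional volumes instead. For the lower bound, we borrow
the test functions of \cite{LQR}, Lemmas~3.6 and~3.7: the powers of an imaginary power of $T$, to which Parseval's formula applies. They serve there to rule out
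exponential decay when $\| \varphi \|_\infty = 1$. We let the imaginary exponent depend on $n$, and \eqref{strip} then allows a direct computation on the unit
circle. \par
\medskip

The first lemma is a classical consequence of A.~Horn's inequality for the singular values of a product \cite{Horn}. We include its proof.

\begin{lemma} \label{volume}
If $A$ is a Hilbert-Schmidt operator on an infinite-dimensional Hilbert space, then, for all $n, k \geq 1$:
\begin{displaymath}
a_n (A^k) \leq \bigg( \frac{\| A \|_2}{\sqrt n} \bigg)^k .
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Let $G (x_1, \ldots, x_n) = \det \big( \langle x_i, x_j \rangle \big)$ be the Gram determinant. We claim that, for all
$x_1, \ldots, x_n$:
\begin{equation} \label{Gram}
G (A x_1, \ldots, A x_n) \leq \big( \| A \|_2^2 / n \big)^n \, G (x_1, \ldots, x_n) .
\end{equation}
Replacing the $x_j$ by linear combinations with matrix $M$ multiplies both sides by $| \det M |^2$, so it suffices to consider orthonormal $x_j$. The matrix
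$\big( \langle A x_i, A x_j \rangle \big)$ is then positive semi-definite with trace at most $\| A \|_2^2$, and \eqref{Gram} is the arithmetic-geometric mean
inequality for its eigenvalues. \par

We may assume that $a_n (A^k) > 0$. Take for $x_1, \ldots, x_n$ the orthonormal vectors given by the Schmidt decomposition of $A^k$, and apply \eqref{Gram}
$k$ times:
\begin{displaymath}
[a_n (A^k)]^{2n} \leq \prod_{j = 1}^n [a_j (A^k)]^2 = G (A^k x_1, \ldots, A^k x_n) \leq \big( \| A \|_2^2 / n \big)^{nk} .
\end{displaymath}
Taking $2n$-th roots gives the lemma. \qed
\medskip

The second lemma is the upper estimate in \cite{LENS}, Lemma~2.2, with constant $1$. The mean value property spares us the computation of an integral.

\begin{lemma} \label{HS}
For $0 < \alpha < 1$, one has $\| C_{\varphi_\alpha} \|_2 \leq 1 / (1 - \alpha)$.
\end{lemma}

\noindent{\bf Proof.} Set $g = T^\alpha$ and $c = \cos (\alpha \pi / 2) \geq 1 - \alpha$. Since $| \arg g | < \alpha \pi / 2$, we have
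$\Re g \geq c \, |g|$ and $\Re (1/g) \geq c / |g|$. Hence, on $\D$, by \eqref{lens}:
\begin{displaymath}
\sum_{j = 0}^\infty | \varphi_\alpha |^{2j} = \frac{1}{1 - | \varphi_\alpha |^2} = \frac{| 1 + g |^2}{4 \, \Re g}
\leq \frac{1 + |g|^2}{2 c \, |g|} \leq \frac{\Re (g + 1/g)}{2 c^2} \, \cdot
\end{displaymath}
The last function is harmonic and equals $1 / c^2$ at the origin. Averaging over the circle $|z| = r$ and letting $r$ increase to $1$, we get, by monotone
convergence, $\| C_{\varphi_\alpha} \|_2^2 = \sum_{j \geq 0} \| \varphi_\alpha^j \|^2 \leq 1 / c^2$. \qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{main}.} Fix $\theta$ and $n$. \par
\smallskip

1) \emph{Upper bound.} Let $k$ be the integer part of $(1 - \theta) \sqrt n / \e$. It suffices to show that $a_n (C_{\varphi_\theta}) \leq \e^{- k}$. If $k = 0$,
this holds because $\| C_{\varphi_\theta} \| \leq 1$. If $k \geq 1$, set $\alpha = \theta^{1/k}$. Then $C_{\varphi_\theta} = C_{\varphi_\alpha}^k$ by
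\eqref{semi}, and $1 - \theta = 1 - \alpha^k \leq k (1 - \alpha)$. The two lemmas give:
\begin{displaymath}
a_n (C_{\varphi_\theta}) \leq \bigg( \frac{1}{(1 - \alpha) \sqrt n} \bigg)^k \leq \bigg( \frac{k}{(1 - \theta) \sqrt n} \bigg)^k \leq \e^{- k} .
\end{displaymath}

2) \emph{Lower bound.} Consider the analytic function
\begin{displaymath}
u = \exp \bigg[ \frac{1}{\sqrt n} \Big( \frac{i L}{\theta} - \frac{\pi}{2} \Big) \bigg] .
\end{displaymath}
By \eqref{strip}, we have on $\D$:
\begin{equation} \label{u}
|u| \leq \exp \bigg[ \frac{\pi}{2 \sqrt n} \Big( \frac{1}{\theta} - 1 \Big) \bigg] \qquad \text{and} \qquad
u \circ \varphi_\theta = \exp \bigg[ \frac{i L - \pi / 2}{\sqrt n} \bigg] .
\end{equation}
Let $R$ be an operator of rank $< n$ on $H^2$. The $n$ vectors $R (u^j)$, $0 \leq j < n$, are linearly dependent, so there is a function
$f = \sum_{j = 0}^{n - 1} c_j u^j$ with $\sum |c_j|^2 = 1$ and $R f = 0$. By \eqref{u} and the Cauchy-Schwarz inequality:
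\begin{equation} \label{small}
\| f \| \leq \| f \|_\infty \leq \sqrt n \, \exp \bigg[ \frac{\pi}{2} \Big( \frac{1}{\theta} - 1 \Big) \sqrt n \bigg] .
\end{equation}

Now parametrize the upper half-circle $\{ \e^{it} \, ; \ 0 < t < \pi \}$ by $x = \log \tan (t/2)$, so that $x$ runs over the real line and
$dt = dx / \cosh x$. Since $T (\e^{it}) = - i \tan (t/2)$, the boundary value of $L$ at $\e^{it}$ is $x - i \pi / 2$, and by \eqref{u} that of
$u \circ \varphi_\theta$ is $\e^{i x / \sqrt n}$. We keep only one period, $|x| \leq \pi \sqrt n$, on which $\cosh x \leq \e^{\pi \sqrt n}$. Parseval's formula
gives:
\begin{equation} \label{large}
\| f \circ \varphi_\theta \|^2
\geq \frac{1}{2 \pi} \int_{- \pi \sqrt n}^{\pi \sqrt n} \bigg| \sum_{j = 0}^{n - 1} c_j \, \e^{i j x / \sqrt n} \bigg|^2 \frac{dx}{\cosh x}
\geq \sqrt n \, \e^{- \pi \sqrt n} .
\end{equation}
In particular $f \neq 0$, and it follows from \eqref{small} and \eqref{large} that:
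\begin{displaymath}
\| C_{\varphi_\theta} - R \| \geq \frac{\| f \circ \varphi_\theta \|}{\| f \|}
\geq n^{- 1/4} \exp \Big( - \frac{\pi}{2 \theta} \, \sqrt n \Big) \geq \exp \Big( - \frac{2}{\theta} \, \sqrt n \Big) .
\end{displaymath}
In the last step, we used $\log (n^{1/4}) \leq \sqrt n / (2 \e)$ and $\pi / 2 + 1 / (2 \e) < 2$. Taking the infimum over $R$ completes the proof. \qed


\section{Lens maps in several variables} \label{several variables}

For $d \geq 1$, let $\Phi_\theta (z_1, \ldots, z_d) = \big( \varphi_\theta (z_1), \ldots, \varphi_\theta (z_d) \big)$. Li, Queff\'elec and
Rodr{\'\i}guez-Piazza proved (\cite{POLY}, Theorem~6.1) that, on the Hardy space of the polydisk $\D^d$:
\begin{displaymath}
a' \, \e^{- b' n^{1 / (2d)}} \leq a_n (C_{\Phi_\theta}) \leq a \, \e^{- b \, n^{1 / (2d + 1)}} ,
\end{displaymath}
with positive constants depending on $\theta$ and $d$. Their upper bound comes from the semi-group argument of \cite{LENS}, and they expected $1 / (2d)$ to be the
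correct exponent. This can be deduced from the one-variable theorem, since the singular values of a tensor product are the products of those of its factors.
Lemma~\ref{volume} gives it directly.

\begin{proposition}
For $0 < \theta < 1$ and $n \geq 1$, one has, on $H^2 (\D^d)$:
\begin{displaymath}
a_n (C_{\Phi_\theta}) \leq \exp \Big( d - \frac{d \, (1 - \theta)}{\e} \, n^{1 / (2d)} \Big) .
\end{displaymath}
\end{proposition}

\noindent{\bf Proof.} The operator $C_{\Phi_\alpha}$ is the $d$-th tensor power of $C_{\varphi_\alpha}$. Hence it is a contraction, and
$\| C_{\Phi_\alpha} \|_2 \leq (1 - \alpha)^{- d}$ by Lemma~\ref{HS}. Let $k$ be the integer part of $(1 - \theta) \, n^{1 / (2d)} / \e$. The case $k = 0$ is
trivial. Otherwise, $C_{\Phi_\theta} = C_{\Phi_\alpha}^k$ with $\alpha = \theta^{1/k}$, and Lemma~\ref{volume} gives:
\begin{displaymath}
a_n (C_{\Phi_\theta}) \leq \bigg( \frac{k^d}{(1 - \theta)^d \sqrt n} \bigg)^k \leq \e^{- d k} ,
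\end{displaymath}
which implies the result. \qed


\begin{thebibliography}{99}

\bibitem{GK} I. C. Gohberg, M. G. Krein,
Introduction to the Theory of Linear Nonselfadjoint Operators,
Translations of Mathematical Monographs 18, Amer. Math. Soc. (1969).

\bibitem{Horn} A. Horn,
On the singular values of a product of completely continuous operators,
Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 374--375.

\bibitem{LENS} P. Lef\`evre, D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza,
Some new properties of composition operators associated with lens maps,
Israel J. Math. 195 (2013), 801--824; {\small arXiv:1201.0636}.

\bibitem{LQR} D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza,
On approximation numbers of composition operators,
J. Approx. Theory 164 (2012), 431--459; {\small arXiv:1104.4451} (whose numbering we follow).

\bibitem{LQR2} D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza,
Estimates for approximation numbers of some classes of composition operators on the Hardy space,
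Ann. Acad. Sci. Fenn. Math. 38 (2013), 547--564.

\bibitem{POLY} D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza,
Approximation numbers of composition operators on the Hardy space of the ball and of the polydisk,
{\small arXiv:1505.07935}.

\bibitem{Parf} O. G. Parfenov,
Estimates of the singular numbers of the Carleson embedding operator,
Math. USSR Sbornik 59 (1988), 497--511.

\bibitem{QS} H. Queff\'elec, K. Seip,
Decay rates for approximation numbers of composition operators,
J. Anal. Math. 125 (2015), 371--399; {\small arXiv:1302.4116}.

\bibitem{Shapiro} J. H. Shapiro,
Composition Operators and Classical Function Theory,
Universitext, Springer-Verlag, New York (1993).

\bibitem{SHTA} J. H. Shapiro, P. D. Taylor,
Compact, nuclear, and Hilbert-Schmidt composition operators on $H^2$,
Indiana Univ. Math. J. 23 (1973), 471--496.

\end{thebibliography}

\end{document}
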